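\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}_{\lambda,\Lambda}}

\begin{document}

\title[Positive solutions to a Pucci equation on the line]
{A short proof of existence and nonexistence of positive solutions
to a Pucci equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Felmer and Ikoma that
\[
-\cM^\pm(u'')+V(x)u=f(u)\quad\text{in }\R
\]
has a positive solution vanishing at infinity when $V$ is a single potential
well. We solve a Robin problem on $[-n,n]$ by shooting. Its solutions are
log-concave, and this prevents them from escaping to infinity. No rate of
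convergence of $V$ at infinity is needed, and the hypotheses on $f$ are
weakened. Their nonexistence theorem for monotone $V$ follows from an energy
identity used along the way.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

This note concerns classical solutions of
\begin{equation}\label{eq:1.1}
-\cM^\pm(u'')+V(x)u=f(u)\ \text{ in }\R,\qquad u>0\ \text{ in }\R,\qquad
\lim_{|x|\to\infty}u(x)=0,
\end{equation}
where $0<\lambda\le\Lambda<\infty$ and the Pucci operators are
\[
\cM^+(r):=\max\{\lambda r,\Lambda r\},\qquad
\cM^-(r):=\min\{\lambda r,\Lambda r\}.
\]

For $\lambda=\Lambda$, such problems are usually treated by variational
methods; see for instance \cite{KL,LWZ,SW}. For $\lambda\ne\Lambda$,
autonomous equations are studied in \cite{dAP,FQ}. Felmer and Ikoma \cite{FI}
proved that \eqref{eq:1.1} has a solution when $V$ is a single well which
approaches its limit exponentially fast, and that it has none when $V$ is
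monotone and not constant. Our purpose is to give short proofs of both results.

We begin with existence. The conditions on $V$ are
\begin{enumerate}
\item[(V1)] $V\in W^{1,\infty}(\R)$ and $V_0:=\inf_\R V>0$.
\item[(V2)] $V$ is nonincreasing in $(-\infty,0]$ and nondecreasing in
$[0,\infty)$.
\item[(V3)] $V$ has the same limit $V_\infty$ at $-\infty$ and at $+\infty$.
\end{enumerate}
With $q(s):=f(s)/s$, the conditions on $f$ are
\begin{enumerate}
\item[(F1)] $f$ is locally Lipschitz in $(0,\infty)$, $q$ is strictly
increasing in $(0,\infty)$, and $q(s)\to0$ as $s\downarrow0$.
\item[(F2)] $q(a)>V_\infty$ for some $a>0$.
\end{enumerate}

\begin{teo}\label{thm:ex}
Assume \emph{(V1)--(V3)}, \emph{(F1)} and \emph{(F2)}. Then, for either
operator, \eqref{eq:1.1} has a solution $u$. It satisfies $(\log u)''<0$ in
$\R$, and in particular it decays exponentially.
\end{teo}

\begin{rem}
Theorem \ref{thm:ex} contains the existence theorem of \cite{FI}. There,
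(V1)--(V3) are assumed together with an exponential bound on $V_\infty-V$.
The nonlinearity is assumed to be $C^1$ and to vanish for $s\le0$, with $q$
strictly increasing and $q(s)=o(s^{\eta_0})$ at $0$ for some $\eta_0>0$.
Finally, $q(s)\to\infty$ and $f(\theta s)/f(s)$ converges locally uniformly in
$\theta\in(0,1]$ as $s\to\infty$. These conditions imply (F1) and (F2).
\end{rem}

The second result is the nonexistence theorem of \cite{FI}, with $f$ locally
Lipschitz instead of $C^1$. Applied to a potential which is constant in
$(-\infty,0]$, it shows that (V3) cannot be omitted from Theorem \ref{thm:ex}.

\begin{teo}\label{thm:non}
Assume \emph{(V1)} and \emph{(F1)}. If $V$ is monotone in $\R$ and not
constant, then \eqref{eq:1.1} has no solution.
\end{teo}

Let us comment on the proofs. The existence proof in \cite{FI} computes a
Leray--Schauder degree in an exponentially weighted space. It requires an
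analysis of the autonomous problem, moving planes, a blow-up argument and,
above all, a comparison of exponentially small energies which keeps the
maximum point bounded \cite[Proposition 2.9]{FI}. We work instead with
$p=u'/u$ and the decay rate $k$ of the linearized equation at infinity, and
proceed as follows.
\begin{enumerate}
\item[i)] We shoot for a solution in $[-n,n]$ with $p(-n)=k$ and $p(n)=-k$.
These boundary conditions force $|p|\le k$, and an upper bound for $u$ follows
at once.
\item[ii)] They also make the energy positive at both endpoints. By (V2) it
is positive in between, and hence $p$ is decreasing.
\item[iii)] As $n\to\infty$ we obtain a monotone $p$ with $|p|\to k$ at both
ends of $\R$. Either $p$ vanishes somewhere, and then we have a solution, or
$p$ is constant, which is impossible.
\end{enumerate}
The only tools are the basic theory of the initial value problem, the
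intermediate value theorem and the Arzel\`a--Ascoli theorem.

Several ingredients are borrowed. The operator $\cM^\pm$ is inverted in
\cite[Appendix A]{FI} for constant $V$, and that paper credits L.~C.~Evans with
the observation that \eqref{eq:1.1} can be put in variational form. Our energy
is the one belonging to the inverted equation. We do not pursue the
variational route, on which one would have to bound minimizing sequences on a
Nehari manifold, recover their compactness and show that a minimizer is a
solution (cf.\ \cite{LWZ,SW}). Approximation of homoclinic solutions on bounded
intervals is classical; Korman and Lazer \cite{KL} use it for even
coefficients. The conditions $u'=\pm ku$ are the projection boundary conditions
of numerical analysis \cite{B}. Concavity properties are deduced from the
energy of a one-dimensional autonomous equation in \cite[Section 6.3]{GMS},
for example. The point of this note is that projection boundary conditions
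and (V2) together give log-concavity, which settles the question of
compactness.

Theorem \ref{thm:ex} is proved in Section \ref{section:2} and Theorem
\ref{thm:non} in Section \ref{section:3}. No result from the papers cited is
used.

\section{Proof of Theorem \ref{thm:ex}}\label{section:2}

Fix one of the two operators and let $m:\R\to\R$ be its inverse. Thus $m$ is
linear on each of the half-lines $(-\infty,0]$ and $[0,\infty)$, with slopes
in $[1/\Lambda,1/\lambda]$. Put $q(0):=0$ and, for $v\in\R$ and $s\ge0$, define
\[
h(v,s):=m\bigl(v-q(s)\bigr),\qquad
H(v,s):=2\int_0^1\tau\,h(v,\tau s)\,\rd\tau .
\]
Both functions are continuous. Moreover, $h$ is strictly increasing in $v$ and
strictly decreasing in $s$. Since $H(v,s)$ is an average of $h(v,\cdot)$ over
$(0,s)$, we have
\begin{equation}\label{eq:2.1}
h(v,0)=H(v,0)=m(v),\qquad h(v,s)<H(v,s)<m(v)\quad\text{for }s>0.
\end{equation}
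As $m$ is positively homogeneous, a positive function $u$ satisfies the
differential equation in \eqref{eq:1.1} if and only if $u''=h(V,u)u$. In terms
of $p=u'/u$, this reads
\begin{equation}\label{eq:2.2}
u'=pu,\qquad p'=h(V,u)-p^2 .
\end{equation}

Our first lemma uses only (V1) and (F1).

\begin{lema}\label{lem:energy}
Let $(u,p)$ solve \eqref{eq:2.2} in an interval, with $u>0$. Then
\[
E:=\tfrac12\bigl((u')^2-u^2H(V,u)\bigr)=\tfrac12u^2\bigl(p^2-H(V,u)\bigr)
\]
is locally Lipschitz, and $E'=-wV'$ a.e.\ for a positive continuous
function $w$.
\end{lema}

\begin{proof}
For $s>0$, set $G(v,s):=\frac12s^2H(v,s)=\int_0^s t\,m(v-q(t))\,\rd t$. For
each $v$, there is at most one $t$ with $v-q(t)=0$. Hence, by dominated
convergence, $G$ is of class $C^1$, with
\[
G_s=s\,h(v,s),\qquad G_v=\int_0^s t\,m'\bigl(v-q(t)\bigr)\,\rd t>0 .
\]
Since $E=\frac12(u')^2-G(V,u)$ and $u''=G_s(V,u)$, the chain rule gives the
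assertion with $w=G_v(V,u)$.
\end{proof}

In the rest of this section we assume all the hypotheses of Theorem
\ref{thm:ex}, so that $V_0\le V\le V_\infty$. Set $k:=\sqrt{m(V_\infty)}$. By
(F2) we have $h(V_\infty,a)<0$, and we may fix $\ell>0$ and $A$ such that
\[
\ell\,h(V_\infty,a)<-2k,\qquad A:=ae^{k\ell}.
\]

\begin{lema}\label{lem:shoot}
For each integer $n\ge\ell$, the system \eqref{eq:2.2} has a solution
$(u_n,p_n)$ in $[-n,n]$ with
\[
p_n(-n)=k,\qquad p_n(n)=-k,\qquad |p_n|\le k,\qquad 0<u_n\le A .
\]
\end{lema}

\begin{proof}
For $t>0$, consider the truncated problem
\[
u'=pu,\qquad p'=h(V,u)-\min\{p^2,k^2\},\qquad u(-n)=t,\quad p(-n)=k .
\]
The right-hand side is locally Lipschitz in $(u,p)\in(0,\infty)\times\R$. By
\eqref{eq:2.1} we have $h(V,u)<k^2$, so that
\begin{equation}\label{eq:2.3}
p'<0\quad\text{wherever }|p|\ge k .
\end{equation}
Hence $p\le k$ and $u\le te^{2kn}$ as long as the solution exists in $[-n,n]$.
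It follows that $p'$, $p$ and $\log u$ are bounded. Therefore the solution
exists in all of $[-n,n]$, and $p(n)$ depends continuously on $t$.

\smallskip
\noindent{\bf Claim:} {\sl If $p(n)\ge-k$, then $|p|\le k$ and $u\le A$ in
$[-n,n]$.}
\smallskip

The first bound follows from \eqref{eq:2.3}. Suppose that $u(x_0)>A$. Since
$|(\log u)'|\le k$, we have $u>a$ in a subinterval of length $\ell$ containing
$x_0$. There $p'\le h(V_\infty,a)$, so $p$ drops by more than $2k$. This
contradicts $|p|\le k$ and proves the Claim.

If $t>A$, the Claim gives $p(n)<-k$. If $t$ is so small that
$q(te^{2kn})<V_0$, then $h(V,u)>0$ in $[-n,n]$. In this case $p'>0$ at any
zero of $p$, so $p$ stays positive and $p(n)>0$. Consequently $p(n)=-k$ for
some $t$. By the Claim, the corresponding solution obeys the stated bounds,
and so it solves \eqref{eq:2.2}.
\end{proof}

The key fact is that these solutions are log-concave.

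\begin{lema}\label{lem:concave}
We have $p_n^2>H(V,u_n)$ and $p_n'<0$ in $[-n,n]$. If $V$ is constant, then
$p_n(0)=0$.
\end{lema}

\begin{proof}
At $x=\pm n$, \eqref{eq:2.1} gives $p_n^2=k^2\ge m(V)>H(V,u_n)$, that is,
$E(\pm n)>0$. By Lemma \ref{lem:energy} and (V2), $E$ is nondecreasing in
$[-n,0]$ and nonincreasing in $[0,n]$. Hence $E>0$ in $[-n,n]$, which is the
first inequality. It yields
\[
p_n'=h(V,u_n)-p_n^2<h(V,u_n)-H(V,u_n)<0 .
\]
If $V$ is constant, uniqueness for the initial value problem shows that $p_n$
is odd about its zero $\xi$. Since $p_n$ takes the values $k$ and $-k$ only at
$-n$ and $n$, we get $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By Lemma \ref{lem:shoot} and \eqref{eq:2.2}, the functions $u_n$, $p_n$ and
their derivatives are bounded independently of $n$. A subsequence therefore
converges locally uniformly to a pair $(u,p)$. Passing to the limit in the
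integral form of \eqref{eq:2.2} and in Lemma \ref{lem:concave}, we see that
$(u,p)$ is a $C^1$ solution of \eqref{eq:2.2} in $\R$ with
\begin{equation}\label{eq:2.4}
0\le u\le A,\qquad |p|\le k,\qquad p'\le0,\qquad p^2\ge H(V,u).
\end{equation}

\smallskip
\noindent{\bf Step 1:} {\sl $u\to0$ and $|p|\to k$ as $|x|\to\infty$.}
\smallskip

Being monotone, $p$ has limits $p_\pm$ at $\pm\infty$ and does not change sign
near either end. Hence $u$ is monotone near each end and has limits
$u_\pm\in[0,A]$. By (V3), $p'\to h(V_\infty,u_\pm)-p_\pm^2$ as $x\to\pm\infty$,
and these limits vanish because $p$ is bounded. Thus, by \eqref{eq:2.4},
\[
h(V_\infty,u_\pm)=p_\pm^2\ge H(V_\infty,u_\pm).
\]
In view of \eqref{eq:2.1}, this forces $u_\pm=0$ and $p_\pm^2=k^2$.

\smallskip
\noindent{\bf Step 2:} {\sl $p$ has a zero.}
\smallskip

Otherwise Step 1 gives $p_-=p_+$, so the monotone function $p$ is identically
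$k$ or $-k$. Then \eqref{eq:2.2} yields
\[
m(V_\infty)=k^2=h(V,u)\le m(V)\quad\text{in }\R,
\]
whence $V\equiv V_\infty$. But in that case $p(0)=0$ by Lemma
\ref{lem:concave}, a contradiction.

\smallskip
\noindent{\bf Step 3:} {\sl Conclusion.}
\smallskip

Let $p(x_0)=0$. By \eqref{eq:2.4} and \eqref{eq:2.1},
\[
H\bigl(V(x_0),u(x_0)\bigr)\le0<m\bigl(V(x_0)\bigr)=H\bigl(V(x_0),0\bigr).
\]
Thus $u(x_0)>0$, and $u(x)=u(x_0)\exp\int_{x_0}^xp>0$ for all $x$. By
\eqref{eq:2.2} and Step 1, $u\in C^2(\R)$ solves \eqref{eq:1.1}. Finally,
$(\log u)''=p'\le h(V,u)-H(V,u)<0$. Hence $p_-=k$ and $p_+=-k$, and $u$ decays
exponentially.
\end{proof}

\section{Nonexistence theorem}\label{section:3}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Suppose that $u$ solves \eqref{eq:1.1}. As $|x|\to\infty$, both $u$ and
$u''=h(V,u)u$ tend to $0$. So does $u'$, since by Taylor's formula
$u'(x)=u(x+1)-u(x)-\frac12u''(y)$ for some $y\in(x,x+1)$. Therefore the energy
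$E$ tends to $0$ at both ends of $\R$, and Lemma \ref{lem:energy} gives
\[
\int_\R wV'\,\rd x=0 .
\]
Since $w>0$ and $V'$ does not change sign, $V'=0$ a.e. Hence $V$ is constant,
contrary to the hypothesis.
\end{proof}

\end{document}
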